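\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[itemize]{leftmargin=1.8em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\jp}[1]{\langle#1\rangle}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\bbR}{\mathbb R}
\newcommand{\calD}{\mathcal D}

\begin{document}

\title{A short proof of low regularity Sobolev well-posedness for Vlasov--Poisson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong and Tae showed that the Vlasov--Poisson equation in dimension $n\ge3$ is locally well-posed in $H^s\cap L^1$ for $s>n/2-1/4$ and data with bounded velocity support. We give a short and elementary proof, which works in the larger range $s>n/2-1/2$. Existence, uniqueness and continuous dependence all follow from one linear energy inequality, in which a Sobolev norm of the density appears as a dissipation term.
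\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem with rough data for the Vlasov--Poisson equation
\begin{equation}\label{eq:VP}\tag{VP}
\left\{
\begin{aligned}
&\rd_t f+v\cdot\nb_x f\pm\nb_xU\cdot\nb_v f=0,\\
&\Delta_xU=\rho_f:=\int_{\bbR^n}f\,dv .
\end{aligned}
\right.
\end{equation}
The unknown $f(t,x,v)$ is real-valued, $(x,v)\in\bbR^n\times\bbR^n$ with $n\ge3$, and $U$ is the Newtonian potential of $\rho_f$. Either sign is allowed, and solutions are understood in the sense of distributions. We write $X=(H^s\cap L^1)(\bbR^n\times\bbR^n)$, with norm $\nrm{\cdot}_{H^s}+\nrm{\cdot}_{L^1}$.

Jeong and Tae \cite[Theorem 1.1]{JT} obtained local existence and uniqueness in $X$ for $s>n/2-1/4$. Our purpose is to give a simple proof of the following statement, which contains theirs.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $s>n/2-1/2$ and $M,Q_0>0$. There is $T=T(n,s,M,Q_0)>0$ with the following property. If $f_0\in X$ satisfies $\nrm{f_0}_{H^s}\le M$ and vanishes for $|v|>Q_0$, then \eqref{eq:VP} has a solution $f\in C([-T,T];X)$ with $f(0)=f_0$ which vanishes for $|v|>Q_0+2$. It is the only solution in $C([-T,T];X)$ with this datum and with uniformly bounded velocity support.

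Moreover, $\rho_f\in L^2([-T,T];H^{s+1/2}(\bbR^n))$, and on this set of data the map $f_0\mapsto f$ is continuous from $X$ to $C([-T,T];X)$.
\end{theorem}

\begin{remark}
Some comments on the result and its proof are in order.
\begin{itemize}
\item Whether well-posedness holds below $n/2-1/4$ was left open in \cite[Remark 1.2]{JT}. The theorem shows that it does; for $n=3$, the condition $s>5/4$ becomes $s>1$. We do not claim that the new threshold is sharp.
\item The same argument covers all $s>n/2-1/2$, however large, and the sign of $f_0$ plays no role.
\item The proof uses only Plancherel's theorem, the inequalities of H\"older, Young and Gronwall, and the flow of a smooth vector field. It involves no compactness argument and no previous result on kinetic equations.
\end{itemize}
\end{remark}

\subsection{Motivation for the method}

To propagate $H^s$ regularity one wants a Lipschitz force, and hence more than $n/2$ derivatives of $\rho_f$ in $L^2$. When $s\le n/2$, the density must therefore be smoother than $f$. We obtain this gain from the energy estimate itself, by changing the $H^s$ norm to an equivalent one.

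Let $(\xi,\mu)$ be the frequencies of $(x,v)$. Free transport moves them along the lines $(\xi,\mu-t\xi)$, on which $\xi\cdot\mu/(1+|\mu|^2)^{1/2}$ decreases. For bounded $\mu$, the rate of decrease is comparable to $|\xi|^2$, and these are essentially the frequencies that a velocity average sees. Building this function into the weight of the $H^r$ norm thus produces a term of favorable sign which controls $\nrm{\rho_f}_{H^{r+1/2}}^2$. With $r=s$, the extra half derivative makes the force Lipschitz. With $r=0$, it makes the Picard iteration contract and gives uniqueness.

\subsection{Previous works on well-posedness}

The local theory of classical solutions is developed in \cite{Horst}, and a theory in Besov spaces of high regularity in \cite{HC}. The work closest to ours is \cite{JT}. There the force term is treated as a source, and $1/4$ of a derivative is gained from the velocity averaging lemma (see \cite{GLPS} for the origin of such lemmas), after localization in time and an application of the Kato--Ponce inequality. Solutions are then obtained from classical ones by Aubin--Lions compactness, and uniqueness rests on the DiPerna--Lions theory and Loeper's optimal transport estimate \cite{Loeper}. None of these steps is needed here. What we keep from \cite{JT} is the Fourier-side treatment of the commutator with the force.

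Tae \cite{Tae} extended \cite{JT} to $H^{s,p}$ with $2\le p<\infty$ and $s>n/p-1/(2p)$, in every dimension, using averaging lemmas, paraproducts and the Schauder--Tychonoff theorem. We follow that paper in iterating on the density; the difference is that we have a contraction estimate. Nguyen \cite{Nguyen} used characteristics, Schauder's theorem and a Loeper-type estimate to treat nonnegative data whose weighted H\"older norm in $v$ lies in $L^p_x$ for some $p>n$. That class requires no derivatives in $x$, but it does not cover Theorem \ref{thm:main}, whose data may be unbounded in $v$ when $s\le n/2$.

The monotone symbol above is not new. Jabin, Lin and Tadmor \cite{JLT} proved averaging lemmas by commuting free transport with the multiplier $\frac{\xi}{|\xi|}\cdot\frac{\mu}{(1+|\mu|^2)^{1/2}}$; see also Ars\'enio and Lerner \cite{AL}. Our modification is to replace $|\xi|$ by the full phase-space frequency and to insert the result in the Sobolev weight. The commutator with the force is then no worse than for the usual weight. A similar modification of the energy is familiar from local smoothing for Schr\"odinger equations \cite{Doi}. Berthelin and Junca \cite{BJ} showed that averaging improves when a smooth force is kept in the transport operator, and Han-Kwan and Rousset \cite{HKR} used, at high regularity, norms in which $\rho_f$ carries more derivatives than $f$. Finally, our passage from convergence in a weak norm to convergence in $X$ is a simple form of the argument of Bona and Smith \cite{BS}.

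\subsection{Organization of the paper}

The linear energy inequality is proved in \S\ref{sec:apriori}. Existence and continuous dependence are deduced from it in \S\ref{sec:const}, and uniqueness in \S\ref{sec:unique}. The Appendix contains the proof of a standard convolution inequality.

\section{A Priori Estimate}\label{sec:apriori}

We fix $n\ge3$ and $s>n/2-1/2$; in particular, $s>1$. We use the unitary Fourier transform and write $\zeta=(\xi,\mu)$ and $\jp{y}=(1+|y|^2)^{1/2}$. Functions of $(x,v)$ are real-valued. The constants $c,C,C_0,C_1$ depend only on $n$, $s$ and a bound $Q$ for the velocity support.

For a real function $\sigma$ on $\bbR^n$, define the field $E_\sigma$ by $\widehat{E_\sigma}=\mp i\xi|\xi|^{-2}\widehat\sigma$, so that the force in \eqref{eq:VP} is $E_{\rho_f}$. If $h$ vanishes for $|v|>Q$, then
\begin{equation}\label{eq:basic}
\nrm{\rho_h}_{H^s}\le C\nrm{h}_{H^s},\qquad
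\nrm{E_\sigma}_{L^\infty}\le\nrm{\widehat{E_\sigma}}_{L^1}\le C\nrm{\sigma}_{H^s}.
\end{equation}
Both follow from the Cauchy--Schwarz inequality, the first in $v$ and the second in $\xi$. For the latter, note that $|\xi|^{-1}\jp{\xi}^{-s}\in L^2(\bbR^n)$ because $n\ge3$ and $s+1>n/2$.

We study the linear equation
\begin{equation}\label{eq:lin}
\rd_th+v\cdot\nb_xh+E_\sigma\cdot\nb_vh=G
\end{equation}
on an interval $J=[t_0,t_1]$, over which all time norms are taken, under the assumptions
\begin{equation}\label{eq:hyp}
|J|\le1,\qquad \sigma\in C(J;H^s),\qquad \nrm{\sigma}_{L^1H^{s+1/2}}\le1 .
\end{equation}

\begin{proposition}\label{prop:apriori}
Assume \eqref{eq:hyp} and let $r\in\{0,s,s+1\}$. Suppose that $h\in C(J;H^{r+1})\cap C^1(J;H^r)$ vanishes for $|v|>Q$ and solves \eqref{eq:lin} with $G\in L^1(J;H^r)$. Then, for some $C_0=C_0(n,s,Q)\ge1$,
\begin{equation}\label{eq:apriori}
\nrm{h}_{L^\infty H^r}+\nrm{\rho_h}_{L^2H^{r+1/2}}\le C_0\big(\nrm{h(t_0)}_{H^r}+\nrm{G}_{L^1H^r}\big).
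\end{equation}
\end{proposition}

Products will be estimated with the following inequality, proved in the Appendix.

\begin{lemma}\label{lem:conv}
If $a,b\ge0$ and $a+b=s+1/2$, then
$\nrm{A*B}_{L^2(\bbR^n)}\le C\nrm{\jp{\cdot}^aA}_{L^2(\bbR^n)}\nrm{\jp{\cdot}^bB}_{L^2(\bbR^n)}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Let $W$ be the Fourier multiplier with symbol
\[
w(\xi,\mu)=2\jp{\zeta}^r+\jp{\zeta}^{r-1}m(\xi,\mu),\qquad m(\xi,\mu)=\frac{\xi\cdot\mu}{\jp{\mu}} .
\]
Since $w$ is real and even, $W$ preserves real functions. We have $|m|\le|\xi|$, $|\nb_\xi m|\le1$, and
\[
\xi\cdot\nb_\mu m=\frac{|\xi|^2\jp{\mu}^2-(\xi\cdot\mu)^2}{\jp{\mu}^3}\ge\frac{|\xi|^2}{\jp{\mu}^3}\ge\frac{\jp{\zeta}^2}{\jp{\mu}^3}-1 .
\]
Together with $|\nb\jp{\zeta}^p|\le|p|\jp{\zeta}^{p-1}$, this gives the three properties of $w$ that we need:
\begin{equation}\label{eq:w}
\jp{\zeta}^r\le w\le3\jp{\zeta}^r,\qquad
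|\nb_\xi w|\le C\jp{\zeta}^{r-1},\qquad
\xi\cdot\nb_\mu w\ge\frac{\jp{\zeta}^{r+1}}{\jp{\mu}^3}-C\jp{\zeta}^r .
\end{equation}
In particular, $y(t):=\nrm{Wh(t)}_{L^2}$ lies between $\nrm{h(t)}_{H^r}$ and $3\nrm{h(t)}_{H^r}$. Writing $(\cdot,\cdot)$ for the $L^2$ inner product, we obtain from \eqref{eq:lin}, for almost every $t$,
\begin{equation}\label{eq:energy}
\frac12\frac{d}{dt}y^2+I+II=(WG,Wh)\le3\nrm{G}_{H^r}\,y,
\end{equation}
where $I=(W(v\cdot\nb_xh),Wh)$ and $II=(W(E_\sigma\cdot\nb_vh),Wh)$.

\medskip\noindent\textit{The transport term.}
The Fourier transform of $v\cdot\nb_xh$ is $-\xi\cdot\nb_\mu\widehat h$. As $h$ and $vh$ belong to $H^{r+1}$, we may integrate by parts in $\mu$, and \eqref{eq:w} yields
\[
I=-\frac12\int w^2\,\xi\cdot\nb_\mu|\widehat h|^2\,d\zeta=\int w\,(\xi\cdot\nb_\mu w)\,|\widehat h|^2\,d\zeta
\ge\int\frac{\jp{\xi}^{2r+1}}{\jp{\mu}^3}|\widehat h|^2\,d\zeta-Cy^2 .
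\]
Fix a real $\chi\in C_c^\infty(\bbR^n)$ equal to $1$ for $|v|\le Q$. Then $\rho_h=\int h\chi\,dv$, so by Plancherel's theorem in $v$ and the Cauchy--Schwarz inequality,
\[
|\widehat{\rho_h}(\xi)|^2=\Big|\int\widehat h(\xi,\mu)\overline{\widehat\chi(\mu)}\,d\mu\Big|^2
\le\nrm{\chi}_{H^{3/2}}^2\int\frac{|\widehat h(\xi,\mu)|^2}{\jp{\mu}^3}\,d\mu .
\]
Hence, with $c=\nrm{\chi}_{H^{3/2}}^{-2}$,
\begin{equation}\label{eq:I}
I\ge c\nrm{\rho_h}_{H^{r+1/2}}^2-Cy^2 .
\end{equation}

\medskip\noindent\textit{The force term.}
The field $E_\sigma$ is bounded and independent of $v$, and $Wh\in H^1$. Therefore $(E_\sigma\cdot\nb_vWh,Wh)=0$, and $II=(K,Wh)$ with $K=W(E_\sigma\cdot\nb_vh)-E_\sigma\cdot\nb_vWh$. Since $|\widehat{E_\sigma}|=|\xi|^{-1}|\widehat\sigma|$,
\[
|\widehat K(\xi,\mu)|\le\int\frac{|\mu|\,|w(\xi,\mu)-w(\eta,\mu)|}{|\xi-\eta|}\,|\widehat\sigma(\xi-\eta)|\,|\widehat h(\eta,\mu)|\,d\eta .
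\]
On the segment from $(\eta,\mu)$ to $(\xi,\mu)$ we have $|\mu|\le\jp{\zeta}\le\jp{(\eta,\mu)}+|\xi-\eta|$. So the mean value theorem and \eqref{eq:w} give
\[
\frac{|\mu|\,|w(\xi,\mu)-w(\eta,\mu)|}{|\xi-\eta|}\le
\begin{cases}
C\jp{(\eta,\mu)}^r,& r=0,\\
C\jp{(\eta,\mu)}^r+C|\xi-\eta|^{r-1}|\mu|,& r\in\{s,s+1\}.
\end{cases}
\]
For fixed $\mu$, apply Lemma \ref{lem:conv} with $(a,b)=(s+\frac12,0)$ to the contribution of $\jp{(\eta,\mu)}^r$. If $r\ne0$, apply it with $(a,b)=(s+\frac32-r,r-1)$ to the remaining contribution, and use $\jp{\eta}^{r-1}|\mu|\le\jp{(\eta,\mu)}^r$. Taking the $L^2$ norm in $\mu$, we find $\nrm{K}_{L^2}\le C\nrm{\sigma}_{H^{s+1/2}}\nrm{h}_{H^r}$, so that
\begin{equation}\label{eq:II}
|II|\le C\nrm{\sigma}_{H^{s+1/2}}\,y^2 .
\end{equation}

\medskip\noindent\textit{Conclusion.}
Inserting \eqref{eq:I} and \eqref{eq:II} in \eqref{eq:energy}, we arrive at
\[
\frac12\frac{d}{dt}y^2+c\nrm{\rho_h}_{H^{r+1/2}}^2\le C\big(1+\nrm{\sigma}_{H^{s+1/2}}\big)y^2+3\nrm{G}_{H^r}\,y .
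\]
By \eqref{eq:hyp}, the coefficient of $y^2$ has integral at most $2C$ over $J$. Gronwall's inequality now gives
\[
\sup_Jy^2+\nrm{\rho_h}_{L^2H^{r+1/2}}^2\le Cy(t_0)^2+C\nrm{G}_{L^1H^r}\sup_Jy .
\]
The last term is at most $\frac12\sup_Jy^2+C\nrm{G}_{L^1H^r}^2$, and \eqref{eq:apriori} follows.
\end{proof}

The case $r=0$ lets us compare two solutions. Only one of the two fields needs the extra half derivative.

\begin{corollary}\label{cor:diff}
Assume \eqref{eq:hyp} and let $\tilde\sigma\in C(J;H^s)$. Suppose that $h,\tilde h\in C(J;H^s)$ vanish for $|v|>Q$ and solve \eqref{eq:lin} with $G=0$ and with the fields $E_\sigma$ and $E_{\tilde\sigma}$, respectively. Then
\begin{equation}\label{eq:diff}
\begin{split}
&\nrm{h-\tilde h}_{L^\infty L^2}+\nrm{\rho_h-\rho_{\tilde h}}_{L^2H^{1/2}}\\
&\qquad\le C_0\nrm{h(t_0)-\tilde h(t_0)}_{L^2}+C_1|J|^{1/2}\nrm{\tilde h}_{L^\infty H^s}\nrm{\sigma-\tilde\sigma}_{L^2H^{1/2}} .
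\end{split}
\end{equation}
\end{corollary}

\begin{proof}
Since $s>1$, the equations and \eqref{eq:basic} show that $h,\tilde h\in C(J;H^1)\cap C^1(J;L^2)$. The difference $h-\tilde h$ solves \eqref{eq:lin} with $G=-E_\delta\cdot\nb_v\tilde h$, where $\delta=\sigma-\tilde\sigma$. Write $|\widehat{E_\delta}|=A_1+A_2$, with $A_1$ supported in $|\xi|\le1$ and $A_2$ in $|\xi|\ge1$. Then
\[
\nrm{A_1}_{L^1}\le C\nrm{\delta}_{L^2},\qquad\nrm{\jp{\xi}^{3/2}A_2}_{L^2}\le C\nrm{\delta}_{H^{1/2}},
\]
where the first bound uses $n\ge3$. For fixed $\mu$, estimate the convolution with $A_1$ by Young's inequality, and the convolution with $A_2$ by Lemma \ref{lem:conv} with $(a,b)=(\frac32,s-1)$. Taking the $L^2$ norm in $\mu$ gives $\nrm{G}_{L^2}\le C\nrm{\delta}_{H^{1/2}}\nrm{\tilde h}_{H^s}$ at each time. It remains to apply \eqref{eq:apriori} with $r=0$ and the Cauchy--Schwarz inequality in time.
\end{proof}

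\section{Construction of Solution}\label{sec:const}

Since \eqref{eq:VP} is invariant under $f(t,x,v)\mapsto f(-t,x,-v)$, it is enough to prove Theorem \ref{thm:main} on $J=[0,T]$. Set $Q=Q_0+2$ and $R=C_0(M+1)$. We call $\sigma\in C_c^\infty([0,T]\times\bbR^n)$ \textit{admissible} if $\nrm{\sigma}_{L^2H^{s+1/2}}\le R$. In view of \eqref{eq:basic}, we can fix $T\in(0,1]$, depending only on $n,s,M,Q_0$, such that for all admissible $\sigma$,
\begin{equation}\label{eq:T}
\nrm{\sigma}_{L^1H^{s+1/2}}\le T^{1/2}R\le1,\qquad\nrm{E_\sigma}_{L^1L^\infty}\le1,\qquad C_1T^{1/2}R\le\tfrac12 .
\end{equation}

\medskip\noindent\textit{The linear flow.}
Let $\calD$ be the space of functions in $C_c^\infty(\bbR^n\times\bbR^n)$ that vanish for $|v|>Q_0+1$. If $\sigma$ is admissible, then $E_\sigma$ is smooth and bounded together with all its derivatives, by \eqref{eq:basic} applied to the derivatives of $\sigma$. So $(v,E_\sigma)$ generates a smooth volume-preserving flow $\Phi_t$. For $\phi\in\calD$, the function $S_\sigma\phi(t):=\phi\circ\Phi_t^{-1}$ is a smooth solution of \eqref{eq:lin} with $G=0$, and its $L^1$ norm is constant in time.

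By \eqref{eq:T}, velocities change by at most $1$ along the flow. Hence $S_\sigma\phi$ is supported in a compact subset of $\{|v|\le Q\}$ which does not depend on $\sigma$ or $t$. Proposition \ref{prop:apriori} gives
\begin{equation}\label{eq:S}
\nrm{S_\sigma\phi}_{L^\infty X}\le C_0\nrm{\phi}_X,\qquad\nrm{S_\sigma\phi}_{L^\infty H^{s+1}}\le C_0\nrm{\phi}_{H^{s+1}} .
\end{equation}
We claim that for admissible $\sigma,\tilde\sigma$ and all $\phi,\tilde\phi,\psi\in\calD$,
\begin{equation}\label{eq:upgrade}
\nrm{S_\sigma\phi-S_{\tilde\sigma}\tilde\phi}_{L^\infty X}\le C_0\nrm{\phi-\psi}_X+C_0\nrm{\tilde\phi-\psi}_X+C_\psi\nrm{\sigma-\tilde\sigma}_{L^2H^{1/2}}^{1/(s+1)},
\end{equation}
where $C_\psi$ depends only on $n,s,Q$ and $\psi$. By linearity and \eqref{eq:S}, it suffices to bound $u=S_\sigma\psi-S_{\tilde\sigma}\psi$ by the last term. Since $u(t)$ is supported in a compact set determined by $\psi$ and $Q$,
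\[
\nrm{u(t)}_X\le C_\psi\nrm{u(t)}_{H^s}\le C_\psi\nrm{u(t)}_{L^2}^{1/(s+1)}\nrm{u(t)}_{H^{s+1}}^{s/(s+1)} .
\]
Here $\nrm{u(t)}_{L^2}\le C_\psi\nrm{\sigma-\tilde\sigma}_{L^2H^{1/2}}$ and $\nrm{u(t)}_{H^{s+1}}\le C_\psi$, by \eqref{eq:diff} and \eqref{eq:S}. This proves \eqref{eq:upgrade}.

\medskip\noindent\textit{The iteration.}
By cutting off in $x$ and mollifying, choose $\phi_k\in\calD$ with $\nrm{\phi_k-f_0}_X\le2^{-k}$. Define
\[
\sigma_1=0,\qquad f_k=S_{\sigma_k}\phi_k,\qquad\sigma_{k+1}=\rho_{f_k}\qquad(k\ge1).
\]
If $\sigma_k$ is admissible, then \eqref{eq:apriori} with $r=s$ gives
\begin{equation}\label{eq:unif}
\nrm{f_k}_{L^\infty H^s}+\nrm{\sigma_{k+1}}_{L^2H^{s+1/2}}\le C_0(M+1)=R,
\end{equation}
so $\sigma_{k+1}$ is admissible too, and the sequence is well defined. By \eqref{eq:diff}, \eqref{eq:T} and \eqref{eq:unif},
\[
\nrm{\sigma_{k+2}-\sigma_{k+1}}_{L^2H^{1/2}}\le2^{1-k}C_0+\tfrac12\nrm{\sigma_{k+1}-\sigma_k}_{L^2H^{1/2}} .
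\]
These differences are therefore summable, and $(\sigma_k)$ is a Cauchy sequence in $L^2H^{1/2}$. Then \eqref{eq:upgrade} shows that for every $\psi\in\calD$,
\[
\limsup_{j,k\to\infty}\nrm{f_j-f_k}_{L^\infty X}\le2C_0\nrm{f_0-\psi}_X .
\]
The right-hand side can be made arbitrarily small. Thus $f_k$ converges in $C([0,T];X)$ to a function $f$, which satisfies $f(0)=f_0$ and vanishes for $|v|>Q$.

By \eqref{eq:basic}, $\sigma_k\to\rho_f$ in $C([0,T];H^s)$ and $E_{\sigma_k}\to E_{\rho_f}$ uniformly. We may therefore let $k\to\infty$ in $\rd_tf_k+v\cdot\nb_xf_k+E_{\sigma_k}\cdot\nb_vf_k=0$, and $f$ solves \eqref{eq:VP}. From \eqref{eq:unif} and Fatou's lemma we also have
\begin{equation}\label{eq:limit}
\nrm{f}_{L^\infty H^s}\le R,\qquad\nrm{\rho_f}_{L^2H^{s+1/2}}\le R .
\end{equation}
In particular, $\sigma=\rho_f$ satisfies \eqref{eq:hyp}.

\medskip\noindent\textit{Dependence on the data.}
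Let $\tilde f$ be constructed in the same way from another datum $\tilde f_0$, with the same $M$ and $Q_0$. Apply \eqref{eq:diff} to $f$ and $\tilde f$. By \eqref{eq:T} and \eqref{eq:limit} its last term can be absorbed, which leaves $\nrm{\rho_f-\rho_{\tilde f}}_{L^2H^{1/2}}\le2C_0\nrm{f_0-\tilde f_0}_{L^2}$. Passing to the limit in \eqref{eq:upgrade} along the two iterations, we obtain
\[
\nrm{f-\tilde f}_{L^\infty X}\le C_0\nrm{f_0-\psi}_X+C_0\nrm{\tilde f_0-\psi}_X+C_\psi\nrm{f_0-\tilde f_0}_{L^2}^{1/(s+1)} .
\]
Letting first $\tilde f_0\to f_0$ and then $\psi\to f_0$ in $X$ proves the continuity of $f_0\mapsto f$.

\section{Uniqueness of Solution}\label{sec:unique}

Let $f$ be the solution constructed above, and let $\tilde f\in C([0,T];X)$ be any solution with the same datum and with uniformly bounded velocity support. Enlarge $Q$, and with it $C_0$ and $C_1$, so that both solutions vanish for $|v|>Q$. By \eqref{eq:basic}, $\rho_{\tilde f}\in C([0,T];H^s)$. Since $\rho_f$ satisfies \eqref{eq:hyp}, Corollary \ref{cor:diff} applies with $\sigma=\rho_f$ and $\tilde\sigma=\rho_{\tilde f}$ on every subinterval of $[0,T]$.

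Divide $[0,T]$ into finitely many intervals $J$ so short that $C_1|J|^{1/2}\nrm{\tilde f}_{L^\infty([0,T];H^s)}\le\frac12$. If $f=\tilde f$ at the left endpoint of such an interval, then \eqref{eq:diff} gives, on that interval,
\[
\nrm{f-\tilde f}_{L^\infty L^2}+\nrm{\rho_f-\rho_{\tilde f}}_{L^2H^{1/2}}\le\tfrac12\nrm{\rho_f-\rho_{\tilde f}}_{L^2H^{1/2}}<\infty .
\]
Hence $f=\tilde f$ on $J$, and by induction on all of $[0,T]$. Theorem \ref{thm:main} is proved. \qed

\appendix

\section{Proof of the Convolution Lemma}

Since $a,b\ge0$, we have $\jp{\xi-\eta}^{-a}\jp{\eta}^{-b}\le\jp{\xi-\eta}^{-a-b}+\jp{\eta}^{-a-b}$. As $a+b=s+1/2>n/2$, the right-hand side is bounded in $L^2_\eta(\bbR^n)$ uniformly in $\xi$. The Cauchy--Schwarz inequality therefore gives
\[
|A*B(\xi)|^2\le C\int\jp{\xi-\eta}^{2a}|A(\xi-\eta)|^2\,\jp{\eta}^{2b}|B(\eta)|^2\,d\eta .
\]
Integrating in $\xi$ proves Lemma \ref{lem:conv}. \qed

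\end{document}
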